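\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\bh}{\mathbf h}
\allowdisplaybreaks

\begin{document}
\title[Quantization of the Laplacian: the whole spectrum]{Quantization of the Laplacian on vector bundles: the whole spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

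\begin{abstract}
Let $(E,h)$ be a Hermitian holomorphic vector bundle over a polarized manifold $(X,L)$, and let $N_k=h^0(X,E\otimes L^k)$. We estimate all $N_k^2$ eigenvalues of the gradient of the balancing moment map in terms of the Laplacian on Hermitian endomorphisms of $E$, uniformly in the index and without assuming $E$ simple. In particular, the $k$-th embedding recovers the first $o(N_k^2)$ eigenvalues of the Laplacian with relative error tending to zero. This range is optimal.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a connected projective manifold of complex dimension $n$, and let $(L,\sigma)$ be a Hermitian holomorphic line bundle for which $\omega=\frac{\sqrt{-1}}{2\pi}F_\sigma$ is K\"ahler. Put $\Omega=\omega^n/n!$ and $V=\int_X\Omega$. Given a Hermitian holomorphic vector bundle $(E,h)$ of rank $r$, we study the Bochner Laplacian $\Delta=\nabla^*\nabla$ on Hermitian endomorphisms of $E$. Its eigenvalues are denoted $0=\lambda_0\le\lambda_1\le\cdots$.

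For large $k$, the $N_k$-dimensional space of holomorphic sections of $E(k)=E\otimes L^k$, with its $L^2$ product, embeds $X$ in a Grassmannian. The gradient of Wang's moment map $\bar\mu$ \cite{W} at this embedding is an operator $P_k^*P_k$ on Hermitian $N_k\times N_k$ matrices. Let $\nu_{j,k}$, $0\le j<N_k^2$, be its eigenvalues in increasing order. Adapting a method of Fine \cite{Fi}, Keller, Meyer and Seyyedali \cite{KMS} proved that, for $E$ simple and $j$ fixed,
\begin{equation}\label{old}
4\pi k^{n+1}\nu_{j,k}=\lambda_j+O(k^{-1}).
\end{equation}
They also approximated the eigensections of $\Delta$ in $L^2$, with error $O(k^{-1/2})$.

Ioos, Kaminker, Polterovich and Shmoish \cite{IKPS} obtained the analogue of \eqref{old} for the Berezin transform on functions. Ioos and Polterovich \cite{IP} extended it to arbitrary bundles, related it to $P_k^*P_k$, and found the next term for functions on a K\"ahler--Einstein manifold. Seyyedali \cite{Se} recently treated balanced metrics on polystable bundles. In all these results $j$ is fixed.

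The strongest earlier estimate that we know to be uniform in $j$ concerns functions. Following Donaldson \cite{D}, Liu and Ma \cite{LM} showed that the Berezin transform, in the form of Donaldson's $Q$-operator, is within $O(k^{-1})$ of $e^{-\Delta/4\pi k}$ in norm. This identifies $\lambda_j$ only while $e^{-\lambda_j/4\pi k}\gg k^{-1}$, hence for $O(k^n\log^nk)$ of the roughly $k^{2n}$ indices. Related results on the distribution of eigenvalues are the Szeg\H o theorems of P\'erez-Esteva and Uribe \cite{PU} for Toeplitz operators carried by submanifolds, and Finski's work \cite{Fs} on exponentially small eigenvalues of Toeplitz operators.

In this paper we treat every index, for every bundle. As a first step we prove (Theorem \ref{thmB}) that
\begin{equation}\label{introB}
k^n\nu_{j,k}=\big(1-e^{-\lambda_j/4\pi k}\big)\big(1+O(k^{-1})\big)\qquad\text{uniformly for }0\le j<N_k^2 .
\end{equation}
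For line bundles and $\lambda_j\ge k$ this follows from \cite{LM}; the new point is that the error stays relative down to the bottom of the spectrum. It follows that $4\pi k^{n+1}\nu_{j,k}\sim\lambda_j$ exactly when $j=o(k^n)$.

The main result concerns the remaining eigenvalues, which are almost all of them. Let $\theta_{j,k}$ be the eigenvalues of the quadratic form $\norm{P_kA}^2$ relative to $\tr(A^2\bar\mu)$, rather than to $\tr(A^2)$. They lie in $[0,1)$ and depend only on the embedding and on $\Omega$. For a balanced embedding, $\theta_{j,k}=\frac{N_k}{rV}\nu_{j,k}$. We prove (Theorem \ref{thmA}) that
\begin{equation}\label{introA}
\big|-4\pi k\log(1-\theta_{j,k})-\lambda_j\big|\le C\lambda_j\Big(\frac1{\sqrt k}+\frac{\lambda_j}{k^2}\Big)\qquad\text{for all }0\le j<N_k^2 .
\end{equation}
By Weyl's law the relative error tends to zero for $j=o(N_k^2)$. The same estimate holds for the Berezin transform, and appears to be new even for functions on a curve. We also approximate eigensections with error $O(k^{-1})$ (Theorem \ref{thmC}).

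On $\C P^1$, the error in \eqref{introB}, the term $\lambda_j/k^2$ in \eqref{introA}, and the range $j=o(N_k^2)$ are all optimal. We do not know whether $k^{-1/2}$ can be replaced by $k^{-1}$ in \eqref{introA}; we prove this only for $\lambda_j\le k$.

The numbers $1-\theta_{j,k}$ in the range of \eqref{introA} can be as small as $e^{-o(k)}$, far below the remainders in the Bergman kernel expansion. We therefore compare $X$, near each point, with a complex hyperbolic ball and with a projective space, both of large curvature. On these models Berezin \cite{Be} computed the transform exactly, and his formulas have the convexity needed for Jensen's inequality. Comparison with local models is familiar from holomorphic Morse inequalities \cite{Bm}, and we patch the local estimates by a version of the IMS localization formula \cite{Si}. The hyperbolic comparison is a nonlinear counterpart of the gradient estimate for $H_A$ in \cite{Fi,KMS}.

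In the last two sections we derive consequences for the Berezin transform and for balanced metrics, and we compute the example of $\C P^1$.

\section{A short review of the Berezin transform on space forms}\label{models}

For real $a\ne0$ put
$$\varphi_a(z)=\frac\pi a\log(1+a|z|^2).$$
Let $Y_a$ be the ball $\{|a||z|^2<1\}\subset\C^n$ if $a<0$, and $\C P^n\supset\C^n$ if $a>0$. We give it the complete K\"ahler form $\frac{\sqrt{-1}}{2\pi}\partial\bar\partial\varphi_a$. The volume form and the Laplacian are
$$\Omega_a=\frac{d\mathrm{Leb}}{(1+a|z|^2)^{n+1}},\qquad \Delta_a=-4(1+a|z|^2)\sum_{i,j}(\delta_{ij}+az_i\bar z_j)\partial_i\bar\partial_j .$$
Put $\kappa=\pi k/|a|$. Assume that $\kappa>n$, and that $\kappa$ is an integer if $a>0$. The space $\mathcal F$ of holomorphic functions in $L^2(e^{-k\varphi_a}\Omega_a)$ has reproducing kernel $\mathsf c_k(1+az\cdot\bar w)^{\pi k/a}$, where
$$\mathsf c_k=\prod_{l=1}^n(k+la/\pi)=k^n(1+O(k^{-1})).$$

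For $u\in L^2(Y_a,\Omega_a)$ let $T_u$ be the Toeplitz operator on $\mathcal F$ with symbol $u$. It is Hilbert--Schmidt, and
\begin{equation}\label{modelT}
\norm{T_u}^2=\mathsf c_k\inner{\cB u,u}.
\end{equation}
Here the Berezin transform $\cB$ is the invariant Markov operator whose kernel at $(z,0)$ is $\mathsf c_ke^{-k\varphi_a(z)}$. The adjoint of $u\mapsto T_u$ sends an operator with kernel $F(z,w)$ to $F(z,z)e^{-k\varphi_a(z)}$.

Berezin's formula \cite{Be} (see also \cite{Pe}) states that $\cB=\beta(\Delta_a)$, where
\begin{align}
\beta(\lambda)&=\prod_{l\ge0}\Big(1+\frac{\lambda}{4|a|(\kappa+l)(\kappa+l-n)}\Big)^{-1}&&\text{if }a<0,\label{ball}\\
\beta(\lambda)&=\prod_{l\ge1}\Big(1-\frac{\lambda}{4a(\kappa+l)(\kappa+l+n)}\Big)_+&&\text{if }a>0.\label{proj}
\end{align}
To check the normalization, write $\cB=\cB_t$ with $t=\pi k/a$. Applying $\Delta_a$ to $(1+a|z|^2)^{-t}$ gives
$$\Big(1-\frac{\Delta_a}{4at(t+n)}\Big)\cB_t=\cB_{t-1}.$$
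Now iterate, using that $\cB_t\to1$ strongly as $|t|\to\infty$. The positive parts in \eqref{proj} do not change the values on the spectrum $\{4ai(i+n):i\in\mathbb N\}$.

\begin{lem}\label{modellem}
Let $|a|$ stay in a compact subset of $(0,\infty)$ and let $k$ be large.
\begin{enumerate}
\item If $a<0$, then $b=1/\beta$ is convex and increasing on $[0,\infty)$, and
$$\log b(\lambda)\ge\frac{\lambda}{4\pi k}-C\frac{\lambda^2}{k^3}.$$
If $F$ is a Hilbert--Schmidt operator on $\mathcal F$ and $u=F(z,z)e^{-k\varphi_a}$, then $\inner{b(\Delta_a)u,u}\le\mathsf c_k\norm F^2$.
\item If $a>0$, then $\beta$ is convex and nonincreasing on $[0,\infty)$, and
$$\log\beta(\lambda)\ge-\frac{\lambda}{4\pi k}-C\frac{\lambda^2}{k^3}\qquad\text{for }0\le\lambda\le ck^2 .$$
\end{enumerate}
\end{lem}

\begin{proof}
A product of nonnegative convex functions, all monotone in the same direction, is convex. Let $d_l$ be the denominators in \eqref{ball} or \eqref{proj}. Comparison with a telescoping series gives $\sum d_l^{-1}\ge1/4\pi k$ in the first case and $\sum d_l^{-1}\le1/4\pi k$ in the second. In both cases $d_l\ge ck^2$ and $\sum d_l^{-2}=O(k^{-3})$. The logarithmic bounds follow from $\log(1+s)\ge s-s^2$, valid for $s\ge-1/2$.

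For the last claim of (1), let $v=\min(b,l)(\Delta_a)u$. By \eqref{modelT},
$$\inner{u,v}^2=|\inner{F,T_v}|^2\le\mathsf c_k\norm F^2\inner{\cB v,v}\le\mathsf c_k\norm F^2\inner{u,v}.$$
Let $l\to\infty$.
\end{proof}

We shall apply these statements entry by entry to matrix-valued functions.

\section{Setting and Preliminaries}

From now on $k$ is large. The constants $C,c>0$, and those in $O(\cdot)$, are independent of $k$, of $j$, and of the sections and matrices involved. They are uniform when $h$ ranges over a $C^\infty$-compact set on which the smallest positive eigenvalue of $\Delta$ is bounded below. Matrices carry the Hilbert--Schmidt norm and sections the $L^2$ norm, unless stated otherwise.

\subsection{The operator $P_k^*P_k$}
Let $\cH_k=H^0(X,E(k))$, with the $L^2$ product defined by $h\otimes\sigma^k$ and $\Omega$. Let $e_x:\cH_k\to E(k)_x$ be the evaluation map, so that $\int_Xe_x^*e_x\,\Omega=1$. The orthogonal projection $\Pi$ onto $\cH_k$ has kernel $\Pi(x,y)=e_xe_y^*$, and we put $B_k(x)=\Pi(x,x)$.

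Up to complex conjugation, the Grassmannian embedding sends $x$ to the image of the orthogonal projection $\mu(x)=e_x^*B_k(x)^{-1}e_x$. The moment map is $\bar\mu=\int_X\mu\,\Omega$. For a Hermitian endomorphism $A$ of $\cH_k$, set
$$A(x,y)=e_xAe_y^*,\qquad K_A(x)=A(x,x),\qquad H_A=K_AB_k^{-1}.$$
The vector field induced by $A$ on the Grassmannian restricts along $X$ to $P_kA=(1-\mu)A\mu$. Thus
\begin{equation}\label{basic}
\norm{P_kA}^2=\int_X|(1-\mu)A\mu|^2\,\Omega=\tr(A^2\bar\mu)-\int_X\tr(H_A^2)\,\Omega .
\end{equation}
The operator $P_k^*P_k$ represents this form with respect to $\tr(A^2)$. Rescaling the product on $\cH_k$ does not change it, so it is the operator of \cite{KMS}.

For an $L^2$ Hermitian endomorphism $\phi$ of $E$, put
$$Q\phi=\int_Xe_x^*\phi(x)e_x\,\Omega=\Pi\phi\Pi .$$
Then $Q^*A=K_A$. We use three bounded self-adjoint operators on such $\phi$:
$$\cG=k^{-n}Q^*Q,\qquad \cR\phi=\frac{k^n}2(B_k^{-1}\phi+\phi B_k^{-1}),\qquad \cE=1-e^{-\Delta/4\pi k}.$$
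Explicitly, $\cG\phi(x)=k^{-n}\int_X\Pi(x,y)\phi(y)\Pi(y,x)\,\Omega(y)$.

\begin{definition}
For $0\le j<N_k^2$, let $\theta_{j,k}$ be the eigenvalues of $\norm{P_kA}^2$ relative to $\tr(A^2\bar\mu)$, in increasing order, and put
$$\hat\lambda_{j,k}=-4\pi k\log(1-\theta_{j,k}).$$
Let $\gamma_{j,k}$ be the eigenvalues of $k^{-n}QQ^*$, in decreasing order. They are also the first $N_k^2$ eigenvalues of $\cG$.
\end{definition}

Lemmas \ref{compare} and \ref{crude} below show that $\theta_{j,k}<1$.

\subsection{Known asymptotics}
Fix $\epsilon>0$ small compared with the injectivity radius. Write $d=d(x,y)$, and let $\tau_{xy}$ be parallel transport from $y$ to $x$ along the shortest geodesic.

\begin{thm}\label{known}
The following estimates hold for every $l$.
\begin{enumerate}
\item If $d\ge\epsilon$, then $|\Pi(x,y)|\le C_lk^{-l}$. If $d\le\epsilon$, then
$$\big|\Pi(x,y)-k^ne^{-\pi kd^2/2}\tau_{xy}\big|\le C_lk^{n-1}(1+\sqrt k\,d)^{-l}.$$
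\item The kernel of $e^{-\Delta/4\pi k}$ satisfies the same bounds, with leading term $k^ne^{-\pi kd^2}\tau_{xy}$, where $\tau_{xy}$ now acts on endomorphisms.
\item There is a smooth Hermitian endomorphism $A_1$ such that, in $C^0$,
\begin{align*}
k^{-n}B_k&=1+k^{-1}A_1+O(k^{-2}),\\
\cG\phi&=\phi+k^{-1}\Big(\frac{A_1\phi+\phi A_1}2-\frac{\Delta\phi}{4\pi}\Big)+O(k^{-2}),
\end{align*}
uniformly for $\phi$ in bounded subsets of $C^\infty$.
\item Every smooth section $s$ of $E(k)$ satisfies $\norm{(1-\Pi)s}^2\le Ck^{-1}\norm{\bar\partial s}^2$.
\end{enumerate}
\end{thm}

Part (1) is the expansion of Dai, Liu and Ma \cite[Proposition 4.1, Theorems 4.18$'$ and 5.1]{DLM}; its term of order $k^{-1/2}$ vanishes because the metric is K\"ahler (see also \cite{LM}). Part (2) is the heat kernel expansion \cite[Chapter 2]{BGV}. Part (3) is \cite[Theorem 0.1]{MM2}, and part (4) is the spectral gap of the Kodaira Laplacian \cite[Theorem 1.5.5]{MM1}.

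In particular, $\cR=1+O(k^{-1})$ and $k^n\bar\mu=1+O(k^{-1})$ in operator norm.

\begin{lem}\label{compare}
Let $\cL=1-k^{-n}Q\cR Q^*$. Then
\begin{equation}\label{PL}
k^n\norm{P_kA}^2=(1+O(k^{-1}))\inner{\cL A,A}.
\end{equation}
Moreover,
\begin{equation}\label{thetas}
\theta_{j,k}=(1+O(k^{-1}))\,k^n\nu_{j,k},\qquad 1-\theta_{j,k}=(1+O(k^{-1}))\,\gamma_{j,k}.
\end{equation}
\end{lem}

\begin{proof}
The map $e_x^*B_k^{-1/2}$ is an isometry onto the image of $\mu(x)$. Hence, at each point,
$$k^n|(1-\mu)A\mu|^2=k^n|(1-\mu)Ae_x^*B_k^{-1/2}|^2=(1+O(k^{-1}))|(1-\mu)Ae_x^*|^2 .$$
The integral of $|(1-\mu)Ae_x^*|^2$ is
$$\tr(A^2)-\int_X\tr(K_AB_k^{-1}K_A)\,\Omega=\inner{\cL A,A},$$
which proves \eqref{PL}. Next, we have
\begin{align*}
\tr(A^2\bar\mu)&=k^{-n}(1+O(k^{-1}))\norm A^2,\\
\tr(H_A^2)&=|B_k^{-1/2}K_AB_k^{-1/2}|^2=k^{-2n}(1+O(k^{-1}))|K_A|^2 .
\end{align*}
So \eqref{thetas} follows from \eqref{basic} and the min--max principle.
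\end{proof}

\section{The gradient of the moment map and the heat operator}

By Lemma \ref{compare}, the spectrum of $P_k^*P_k$ is governed by the operator $\cR^{-1}-\cG$. We show that this operator equals $\cE$ up to an error that is small relative to $\cE$.

\begin{thm}\label{heat}
The operator $D=\cR^{-1}-\cG-\cE$ satisfies $\norm{D\phi}\le Ck^{-1}\norm{\cE\phi}$ for all $\phi\in L^2$. Consequently
$$\inner{(\cR^{-1}-\cG)\phi,\phi}=(1+O(k^{-1}))\inner{\cE\phi,\phi}.$$
\end{thm}

\begin{proof}
\textbf{Step I: $D$ vanishes on $\ker\Delta$.} A parallel Hermitian $\phi$ is holomorphic and self-adjoint, so it commutes with $\Pi$ and with $B_k$. Therefore $\cG\phi=k^{-n}B_k\phi=\cR^{-1}\phi$. Also $\cE\phi=0$.

\textbf{Step II: $\norm{D\phi}\le Ck^{-1}\norm\phi$.} Write $D=(\cR^{-1}-1)-S$, where $S=\cG-e^{-\Delta/4\pi k}$. The first term is a bundle endomorphism of size $O(k^{-1})$. By parts (1) and (2) of Theorem \ref{known}, the kernel of $S$ satisfies
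\begin{equation}\label{Skernel}
|S(x,y)|\le C_lk^{n-1}(1+\sqrt k\,d)^{-l}
\end{equation}
for every $l$. Schur's test gives $\norm S_{op}=O(k^{-1})$, and the claim follows.

\textbf{Step III: $\norm{D\phi}\le Ck^{-2}\norm\phi_{W^{2,2}}$.} For $\psi$ in a bounded subset of $C^\infty$ we have, in $C^0$,
$$\cR^{-1}\psi=\psi+\frac{A_1\psi+\psi A_1}{2k}+O(k^{-2}),\qquad \cE\psi=\frac{\Delta\psi}{4\pi k}+O(k^{-2}).$$
With Theorem \ref{known}(3), this gives $\norm{D\psi}_{C^0}=O(k^{-2})$.

Let $\phi$ be smooth and $x\in X$. Define a section $\phi^x$, supported within distance $\epsilon$ of $x$, by
$$\phi^x(y)=\chi(|Z|)\,\tau_{yx}\big(\phi(x)+\nabla_Z\phi(x)\big),\qquad y=\exp_xZ,$$
where $\chi$ is a fixed cutoff equal to $1$ on $[0,\epsilon/2]$. It is $|\phi(x)|+|\nabla\phi(x)|$ times an element of a fixed bounded subset of $C^\infty$. Hence
$$|D\phi^x(x)|\le Ck^{-2}\big(|\phi(x)|+|\nabla\phi(x)|\big).$$

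Since $\phi-\phi^x$ vanishes at $x$,
$$D(\phi-\phi^x)(x)=-\int_XS(x,y)(\phi-\phi^x)(y)\,\Omega(y).$$
By \eqref{Skernel}, the region $d\ge\epsilon/2$ contributes at most $Ck^{-2}(\norm\phi+|\phi(x)|+|\nabla\phi(x)|)$. By Taylor's formula along geodesics, the remaining region contributes at most
$$C\int_0^1\!\int_{T_xX}s_k(Z)\,|\nabla^2\phi|(\exp_xtZ)\,dZ\,dt,\qquad s_k(Z)=\frac{k^{n-1}|Z|^2}{(1+\sqrt k|Z|)^{2n+3}}.$$
Here $\int s_k\,dZ=O(k^{-2})$. The geodesic flow preserves $|Z|$ and the measure $dZ\,\Omega$ on $TX$. So, by Cauchy--Schwarz, this last function of $x$ has $L^2$ norm at most $Ck^{-2}\norm{\nabla^2\phi}$.

\textbf{Step IV.} Decompose $\phi=\phi_0+\phi_1+\phi_2$ according to the eigenvalues of $\Delta$ in $\{0\}$, $(0,4\pi k]$ and $(4\pi k,\infty)$. Then $D\phi_0=0$. Step III and the elliptic estimate give
$$\norm{D\phi_1}\le Ck^{-2}\norm{\Delta\phi_1}\le Ck^{-1}\norm{\cE\phi_1},$$
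and Step II gives $\norm{D\phi_2}\le Ck^{-1}\norm{\cE\phi_2}$. This proves the first assertion, that is, $D^2\le C^2k^{-2}\cE^2$. The square root is operator monotone, so $\pm D\le|D|\le Ck^{-1}\cE$.
\end{proof}

\section{Eigenvalues and Eigenspaces}

We can now state the results. None of them requires $E$ to be simple.

\begin{thm}\label{thmA}
There are $C$ and $k_0$ such that, for all $k\ge k_0$ and $0\le j<N_k^2$,
$$|\hat\lambda_{j,k}-\lambda_j|\le C\lambda_j\Big(\frac1{\sqrt k}+\frac{\lambda_j}{k^2}\Big).$$
If $\lambda_j\le k$, the right-hand side can be replaced by $C\lambda_j/k$. In particular, if $J_k=o(N_k^2)$, then $\hat\lambda_{j,k}/\lambda_j\to1$ uniformly over the $j\le J_k$ with $\lambda_j>0$.
\end{thm}

\begin{thm}\label{thmB}
There are $C$ and $k_0$ such that, for all $k\ge k_0$ and $0\le j<N_k^2$,
$$\Big|k^n\nu_{j,k}-\big(1-e^{-\lambda_j/4\pi k}\big)\Big|\le\frac Ck\big(1-e^{-\lambda_j/4\pi k}\big).$$
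\end{thm}

\begin{thm}\label{thmC}
Let $\Delta\phi=\lambda\phi$ with $\lambda>0$ and $\norm\phi=1$. Put $t=1-e^{-\lambda/4\pi k}$ and let $0<\eta\le1$. Let $F$ be the sum of the eigenspaces of $k^nP_k^*P_k$ with eigenvalues in $[(1-\eta)t,(1+\eta)t]$. Then
$$\operatorname{dist}(k^{-n/2}Q\phi,F)\le\frac C{k\eta},\qquad \min_{A\in F}\norm{H_A-\phi}\le\frac{Ce^{\lambda/4\pi k}}{k\eta},$$
with $C$ independent of $\lambda$ and $\eta$. In particular, fix $p,q$ with $\lambda_{p-1}<\lambda_p=\dots=\lambda_q<\lambda_{q+1}$, and let $\lambda=\lambda_p$. Then some $A$ in the sum of the eigenspaces of $\nu_{p,k},\dots,\nu_{q,k}$ satisfies $\norm{H_A-\phi}^2=O(k^{-2})$.
\end{thm}

We first deduce Theorems \ref{thmB} and \ref{thmC} from Theorem \ref{heat}. The rest of the section proves Theorem \ref{thmA}.

\subsection{Consequences of the heat operator comparison}

\begin{proof}[Proof of Theorem \ref{thmB}]
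Let $\tilde\gamma_{j,k}$ be the eigenvalues of $k^{-n}Q\cR Q^*$ in decreasing order. By \eqref{PL}, $k^n\nu_{j,k}=(1+O(k^{-1}))(1-\tilde\gamma_{j,k})$. The $\tilde\gamma_{j,k}$ are also the first $N_k^2$ eigenvalues of $\cR^{1/2}\cG\cR^{1/2}$. Hence
$$1-\tilde\gamma_{j,k}=\min_{\dim W=j+1}\ \max_{0\ne\phi\in W}\frac{\inner{(\cR^{-1}-\cG)\phi,\phi}}{\inner{\cR^{-1}\phi,\phi}}.$$
By Theorem \ref{heat}, the quotient is $(1+O(k^{-1}))\inner{\cE\phi,\phi}/\norm\phi^2$. Therefore
\begin{equation}\label{tildegamma}
1-\tilde\gamma_{j,k}=(1+O(k^{-1}))\big(1-e^{-\lambda_j/4\pi k}\big),
\end{equation}
and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
This is a quasimode argument of Davis--Kahan type. Put $v=k^{-n/2}Q\phi$ and $\mathcal A=k^nP_k^*P_k$. Since $\norm S_{op}=O(k^{-1})$, we have $\norm Q_{op}\le Ck^{n/2}$. The identity $\cL Q=Q\cR(\cE+D)$ and Theorem \ref{heat} give $\norm{\cL v-tv}\le Ct/k$. In particular $\inner{\cL v,v}\le Ct$.

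By \eqref{PL}, $\pm(\mathcal A-\cL)\le Ck^{-1}\cL$. So, for every $v'$,
$$|\inner{(\mathcal A-t)v,v'}|\le Ck^{-1}\big(t\norm{v'}+t^{1/2}\inner{\mathcal Av',v'}^{1/2}\big)\le Ck^{-1}t^{1/2}\norm{(\mathcal A+t)^{1/2}v'}.$$
Thus $\norm{(\mathcal A+t)^{-1/2}(\mathcal A-t)v}\le Ct^{1/2}/k$. If $s\ge0$ and $|s-t|>\eta t$, then $(s-t)^2/(s+t)\ge\eta^2t/3$. Hence the orthogonal projection $v_F$ of $v$ onto $F$ satisfies $\norm{v-v_F}\le C/k\eta$.

Next, $\norm{H_{A'}}\le Ck^{-n/2}\norm{A'}$ for every $A'$, and
$$H_{Q\phi}=(\cG\phi)\,k^nB_k^{-1}=e^{-\lambda/4\pi k}\phi+O(k^{-1})\quad\text{in }L^2 .$$
So $A=e^{\lambda/4\pi k}k^{n/2}v_F$ satisfies the second estimate. For the last assertion, fix $\eta$ small. By Theorem \ref{thmB}, for large $k$ the interval defining $F$ contains $k^n\nu_{j,k}$ exactly when $p\le j\le q$.
\end{proof}

\subsection{Localization estimates}

Cover $X$ by finitely many small coordinate open sets $O_i$, and take a subordinate partition of unity $\zeta_i$. For $p\in O_i$ choose holomorphic coordinates $z$ centred at $p$, on a ball of fixed radius, and holomorphic frames of $L$ and $E$. We choose them smoothly in $p$, so that the weight $\sigma=e^{-\varphi_p}$ and the Gram matrix $\bh_p$ of $h$ satisfy
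$$\varphi_p=\pi|z|^2+O(|z|^4),\qquad \bh_p=I+O(|z|^2).$$
These are the usual normal coordinates and frames, obtained by finitely many Taylor corrections. The metric of $X$ is Euclidean up to $O(|z|^2)$, and the connection form of $E$ is $O(|z|)$. From now on $p$ ranges over the disjoint union of the sets $\operatorname{supp}\zeta_i$.

Let $M$ be a large constant. We consider two cases.
\begin{itemize}
\item \emph{Hyperbolic case.} Put $a=-M$, $U_p=\{M|z|^2<1\}$, $\Theta_p=\varphi_a-\varphi_p$ and $\chi_p=1$.
\item \emph{Projective case.} Put $a=\pi k/\lfloor\pi k/M\rfloor\in[M,2M]$, $U_p=\{4M|z|^2<1\}$ and $\Theta_p=\varphi_p-\varphi_a$. Let $\chi_p\in C_c^\infty(U_p,[0,1])$ be a fixed function of $z$, equal to $1$ near $0$.
\end{itemize}
We have $\varphi_a\ge\pi|z|^2+\frac{\pi M}2|z|^4$ on $U_p$ in the first case, and $\varphi_a\le\pi|z|^2-\frac{\pi M}3|z|^4$ in the second. So we can fix $M$ such that $\overline{U_p}$ lies in the chart and
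\begin{equation}\label{quartic}
\Theta_p\ge|z|^4\quad\text{on }U_p .
\end{equation}
Also, $\Theta_p$ vanishes to fourth order at $p$. We regard $U_p$ as a subset of both $X$ and $Y_a$, and define
$$w_p=\chi_p^2e^{-k\Theta_p},$$
extended by zero. For large $k$ it is a $C^1$ function on $X$.

In the hyperbolic case, $(1-M|z|^2)^{-1}\le Ce^{M\Theta_p/\pi}$. Hence in both cases there is a constant $C_1$ with the following property. If $\varepsilon_p=|z|^2e^{C_1\Theta_p}$, then on $U_p$ the volume forms of $X$ and $Y_a$, and their norms on covectors, agree up to factors $1+O(\varepsilon_p)$, and $|d\Theta_p|\le C|z|\varepsilon_p$.

\begin{lem}\label{partition}
In each case there is a positive measure $dm(p)$, of total mass $O(k^{n/2})$, such that uniformly on $X$
\begin{align}
\int w_p^2\,dm&=1+O(k^{-1/2}),&\int w_p\,dw_p\,dm&=O(1),\label{part1}\\
\int(\varepsilon_p+\varepsilon_p^2)w_p^2\,dm&=O(k^{-1/2}),&\int(1+\varepsilon_p)|dw_p|^2\,dm&=O(k^{1/2}).\label{part2}
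\end{align}
\end{lem}

\begin{proof}
In fixed real coordinates on $O_i$, write $p=x+Z$ and expand
$$\Theta_{x+Z}(x)=\Theta^{(4)}(x,Z)+\Theta^{(5)}(x,Z)+O(|Z|^6).$$
The polynomials $\Theta^{(l)}$ are homogeneous of degree $l$ in $Z$ and smooth in $x$, and $\Theta^{(4)}\ge c|Z|^4$ by \eqref{quartic}. All bounds are uniform in $a$. Put
$$I_i(x)=\int_{\R^{2n}}e^{-2\Theta^{(4)}(x,Z)}\,dZ,\qquad dm=k^{n/2}\,\frac{\zeta_i(p)}{I_i(p)}\,dp,$$
where $dp$ is Lebesgue measure in these coordinates.

By \eqref{quartic}, the points $p$ at distance at least any fixed constant from $x$ contribute $O(e^{-ck})$ to all four integrals. We may therefore insert a smooth cutoff to small $Z$, where $\chi_p(x)=1$. The $i$-th contribution to $\int w_p(x)^2dm$ becomes
$$k^{n/2}\int\frac{\zeta_i}{I_i}(x+Z)\,e^{-2k\Theta_{x+Z}(x)}\,dZ .$$
Substitute $Z=k^{-1/4}Z'$ and expand. The leading term is $\zeta_i(x)$. The terms of order $k^{-1/4}$ are odd in $Z'$ and integrate to zero. The remainder is bounded by $k^{-1/2}e^{-c|Z'|^4}$ times a polynomial. Summing over $i$ gives the first estimate.

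Now differentiate the same integral in $x$, keeping $Z$ fixed. The derivative of $k\Theta_{x+Z}(x)$ is $O(k|Z|^4)=O(|Z'|^4)$, so the result is bounded. This is the second estimate.

Finally, for fixed $l$ and $C'$, the same substitution gives
$$\int_{\{p\,:\,x\in U_p\}}|z|^le^{-(2k-C')\Theta_p}\,dm=O(k^{-l/4}).$$
Near $p$ we have $|dw_p|\le Ck|z|^3w_p$, so \eqref{part2} follows.
\end{proof}

Let $\phi$ be a smooth endomorphism of $E$, identified on $U_p$ with its matrix. Define a matrix-valued function on $Y_a$ by
$$\phi_p=w_p\,\phi\,\bh_p^{-1}\ \text{ (hyperbolic case)},\qquad \phi_p=w_p\,\frac\Omega{\Omega_a}\,\bh_p\,\phi\ \text{ (projective case)}.$$
Using the $L^2$ norms of $Y_a$, put
$$\mathsf N(\phi)=\int\norm{\phi_p}^2\,dm,\qquad \mathsf D(\phi)=\int\norm{d\phi_p}^2\,dm .$$

\begin{lem}\label{IMS}
We have $\mathsf N(\phi)=(1+O(k^{-1/2}))\norm\phi^2$ and
$$\big|\mathsf D(\phi)-\norm{\nabla\phi}^2\big|\le Ck^{-1/2}\norm{\nabla\phi}^2+Ck^{1/2}\norm\phi^2 .$$
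Moreover, if $\rho_p=w_p(1+C'\varepsilon_p)$ with $C'$ fixed, then every Hermitian $A$ satisfies
\begin{equation}\label{double}
\int\!\!\iint_{X\times X}\rho_p(x)\rho_p(y)|A(x,y)|^2\,\Omega(x)\Omega(y)\,dm\le(1+Ck^{-1/2})\norm A^2 .
\end{equation}
\end{lem}

\begin{proof}
Pointwise on $U_p$,
\begin{align*}
|\phi_p|^2\,\Omega_a&=(1+O(\varepsilon_p))\,w_p^2|\phi|^2\,\Omega,\\
|d\phi_p|^2\,\Omega_a&=(1+O(\varepsilon_p))\,\big|w_p\nabla\phi+dw_p\otimes\phi+O(|z|w_p|\phi|)\big|^2\,\Omega,
\end{align*}
where the right-hand sides use the norms of $X$ and $h$. The first line and Lemma \ref{partition} give the estimate for $\mathsf N$.

Expand the square in the second line and integrate in $p$. The cross term $2\operatorname{Re}\inner{w_p\,dw_p\otimes\phi,\nabla\phi}$ is controlled by \eqref{part1}. With \eqref{part2}, the result is
$$(1+O(k^{-1/2}))|\nabla\phi|^2+O(|\phi||\nabla\phi|)+O(k^{1/2}|\phi|^2).$$
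Now use $2|\phi||\nabla\phi|\le k^{-1/2}|\nabla\phi|^2+k^{1/2}|\phi|^2$.

Lastly, Cauchy--Schwarz and Lemma \ref{partition} give $\int\rho_p(x)\rho_p(y)\,dm\le1+Ck^{-1/2}$. Since $\iint|A(x,y)|^2=\norm A^2$, this proves \eqref{double}.
\end{proof}

Consider the spectral measures of $\Delta_a$ attached to the entries of $\phi_p$. Their sum, integrated in $p$, has mass $\mathsf N(\phi)$ and first moment $\mathsf D(\phi)$, because $Y_a$ is complete. For $\phi\ne0$ and $f\ge0$ convex on $[0,\infty)$, Jensen's inequality therefore gives
\begin{equation}\label{jensen}
\int\inner{f(\Delta_a)\phi_p,\phi_p}\,dm\ge\mathsf N(\phi)\,f\Big(\frac{\mathsf D(\phi)}{\mathsf N(\phi)}\Big).
\end{equation}

At the very top of the spectrum we only need a crude bound.

\begin{lem}\label{crude}
For $0\le j<N_k^2$ we have $\gamma_{j,k}\ge e^{-Ck}$.
\end{lem}

\begin{proof}
Let $A\ne0$. Its kernel $A(x,y)$ is a holomorphic section of $E(k)\boxtimes\overline{E(k)}$ over $X\times\bar X$. Normalize its supremum to be $1$, so that $\norm A\le V$, and put $\delta=\sup|K_A|$. In each of finitely many fixed holomorphic frames, the norm of the section and that of its coefficient vector agree up to factors $e^{\pm Ck}$.

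Near a point of the diagonal there are holomorphic coordinates in which the diagonal is $\R^{2n}\subset\C^{2n}$. Apply the two-constants theorem to one variable at a time. This gives $|A(x,y)|\le e^{Ck}\delta^\alpha$ on a fixed open set, for a fixed $\alpha\in(0,1)$. The three-circles theorem, applied along finite chains of polydiscs, extends this bound to the connected manifold $X\times\bar X$, with other constants $C$ and $\alpha$. Hence $\delta\ge e^{-Ck}$.

By Cauchy's estimates, $|K_A|$ is Lipschitz with constant $e^{Ck}$. So $|K_A|\ge\delta/2$ on a ball of radius $e^{-Ck}$. After enlarging $C$, we get $\norm{K_A}\ge e^{-Ck}\norm A$.
\end{proof}

\subsection{Lower bound on the eigenvalues}
Write
$$\mathrm{Err}_k(\lambda)=k^{1/2}+k^{-1/2}\lambda+k^{-2}\lambda^2 .$$

\begin{prop}\label{lower}
For $0\le j<N_k^2$ we have $-4\pi k\log\gamma_{j,k}\ge\lambda_j-C\,\mathrm{Err}_k(\lambda_j)$.
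\end{prop}

\begin{proof}
We use the hyperbolic case. Let $W$ be spanned by orthonormal eigenvectors of $k^{-n}QQ^*$ for $\gamma_{0,k},\dots,\gamma_{j,k}$. By Lemma \ref{crude}, the sections $K_A$, $A\in W$, form a space of dimension $j+1$. By min--max there is $A\in W$ with $\norm A=1$ such that $\phi=K_A$ satisfies
\begin{equation}\label{choice}
\norm{\nabla\phi}^2\ge\lambda_j\norm\phi^2,\qquad \norm\phi^2\ge k^n\gamma_{j,k}.
\end{equation}

Take an orthonormal basis of $\cH_k$, and write its elements on $U_p$ as holomorphic column vectors $\mathbf s_i(z)$. Put
$$F_p(z,w)=\sum_{i,l}A_{il}\,\mathbf s_i(z)\mathbf s_l(w)^* .$$
The $\mathbf s_i$ are bounded on $U_p=Y_a$. So each entry of $F_p$ is the kernel of a finite rank operator on $\mathcal F$. The matrix of $\phi$ is $F_p(z,z)\bh_pe^{-k\varphi_p}$, and $e^{-k\varphi_a}=w_pe^{-k\varphi_p}$. Therefore
$$\phi_p=F_p(z,z)e^{-k\varphi_a},$$
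and, for a suitable $C'$ in the definition of $\rho_p$,
\begin{align*}
\norm{F_p}^2&=\iint|F_p(z,w)|^2e^{-k\varphi_a(z)-k\varphi_a(w)}\,\Omega_a(z)\Omega_a(w)\\
&\le\iint\rho_p(x)\rho_p(y)|A(x,y)|^2\,\Omega(x)\Omega(y).
\end{align*}
Combining \eqref{jensen}, Lemma \ref{modellem}(1) and \eqref{double}, we obtain
$$\mathsf N(\phi)\,b\Big(\frac{\mathsf D(\phi)}{\mathsf N(\phi)}\Big)\le\mathsf c_k\int\norm{F_p}^2\,dm\le(1+Ck^{-1/2})k^n .$$

By Lemma \ref{IMS} and \eqref{choice}, we have $\mathsf N(\phi)\ge(1-Ck^{-1/2})k^n\gamma_{j,k}$ and
$$\frac{\mathsf D(\phi)}{\mathsf N(\phi)}\ge\lambda':=\big((1-Ck^{-1/2})\lambda_j-Ck^{1/2}\big)_+ .$$
Since $b$ is increasing,
$$-\log\gamma_{j,k}\ge\log b(\lambda')-Ck^{-1/2}\ge\frac{\lambda'}{4\pi k}-C\frac{\lambda_j^2}{k^3}-Ck^{-1/2}.$$
Multiply by $4\pi k$.
\end{proof}

\subsection{Upper bound on the eigenvalues}

\begin{prop}\label{upper}
For $0\le j<N_k^2$ we have $-4\pi k\log\gamma_{j,k}\le\lambda_j+C\,\mathrm{Err}_k(\lambda_j)$.
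\end{prop}

\begin{proof}
We use the projective case.

\textbf{Step I: transplanting the model.} Define
$$J_p:\mathcal F\otimes\C^r\to L^2(X,E(k)),\qquad J_p\mathbf f=\chi_p\mathbf f,$$
using the chosen frames. Since $\chi_p^2e^{-k\varphi_p}=w_pe^{-k\varphi_a}$, we have pointwise
\begin{equation}\label{Jpoint}
|J_p\mathbf f|^2\,\Omega\le\rho_p\,|\mathbf f|^2e^{-k\varphi_a}\,\Omega_a
\end{equation}
for a suitable $C'$. The same identity and the definition of $\phi_p$ give
\begin{equation}\label{JT}
J_p^*\phi J_p=T_{\phi_p}.
\end{equation}
By \eqref{Jpoint}, $J_p$ is a contraction followed by multiplication by $\rho_p^{1/2}$. In particular $\norm{J_p}_{op}\le C$. Extending $A$ by zero on $\cH_k^\perp$, we also get $\norm{J_p^*AJ_p}\le\norm{\rho_p^{1/2}A\rho_p^{1/2}}$. So \eqref{double} gives
\begin{equation}\label{JAJ}
\int\norm{J_p^*AJ_p}^2\,dm\le(1+Ck^{-1/2})\norm A^2 .
\end{equation}

\textbf{Step II: the cutoff error is exponentially small.} The form $\bar\partial(J_p\mathbf f)=\bar\partial\chi_p\otimes\mathbf f$ is supported where $\Theta_p\ge c$. By Theorem \ref{known}(4),
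$$\norm{(1-\Pi)J_p}_{op}\le Ce^{-ck}.$$
The Bergman functions of $\cH_k$ and of $\mathcal F$ are $O(k^n)$. Hence the Hilbert--Schmidt norms of $\phi\Pi$ and $\phi J_p$ are at most $Ck^{n/2}\norm\phi$. For Hermitian $\phi$, write
$$J_p^*\phi J_p-J_p^*(Q\phi)J_p=(\phi J_p)^*(1-\Pi)J_p+\big((1-\Pi)J_p\big)^*\phi\Pi J_p .$$
The right-hand side has norm at most $Ck^{n/2}e^{-ck}\norm\phi$. The mass of $m$ is polynomial in $k$. So \eqref{JT} and \eqref{JAJ} give, for some $c_1>0$,
\begin{equation}\label{trans}
\Big(\int\norm{T_{\phi_p}}^2\,dm\Big)^{1/2}\le(1+Ck^{-1/2})\norm{Q\phi}+Ce^{-c_1k}\norm\phi .
\end{equation}

\textbf{Step III: conclusion.} Suppose $\lambda_j\le c_0k^2$, with $c_0$ to be chosen. Let $\phi$ be a unit vector in the span of the first $j+1$ eigensections of $\Delta$. By Lemma \ref{IMS},
$$\frac{\mathsf D(\phi)}{\mathsf N(\phi)}\le\lambda'':=(1+Ck^{-1/2})\lambda_j+Ck^{1/2}.$$
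By \eqref{modelT} and \eqref{jensen}, and since $\beta$ is convex and nonincreasing,
$$\int\norm{T_{\phi_p}}^2\,dm\ge(1-Ck^{-1/2})\,k^n\beta(\lambda'').$$
Choose $c_0$ so small that Lemma \ref{modellem}(2) applies to $\lambda''$ and gives $\beta(\lambda'')\ge e^{-c_1k}$ for large $k$. The last term of \eqref{trans} can then be absorbed, and
$$\inner{\cG\phi,\phi}=k^{-n}\norm{Q\phi}^2\ge(1-Ck^{-1/2})\beta(\lambda'').$$
By min--max, $\gamma_{j,k}\ge(1-Ck^{-1/2})\beta(\lambda'')$. Lemma \ref{modellem}(2) now gives the claim.

If instead $\lambda_j>c_0k^2$, then Lemma \ref{crude} gives
$$-4\pi k\log\gamma_{j,k}\le Ck^2\le Cc_0^{-2}\lambda_j^2/k^2 .\qedhere$$
\end{proof}

\subsection{Completing the proof of Theorem \ref{thmA}}
Suppose first that $\lambda_j\le k$. By Theorem \ref{thmB} and \eqref{thetas},
$$\theta_{j,k}=(1+O(k^{-1}))\big(1-e^{-\lambda_j/4\pi k}\big).$$
The last factor is at most $\lambda_j/4\pi k\le1/4\pi$. The mean value theorem gives $\hat\lambda_{j,k}=\lambda_j+O(\lambda_j/k)$.

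Suppose now that $\lambda_j\ge k$. By \eqref{thetas}, $\hat\lambda_{j,k}=-4\pi k\log\gamma_{j,k}+O(1)$. Propositions \ref{lower} and \ref{upper} give $|\hat\lambda_{j,k}-\lambda_j|\le C\,\mathrm{Err}_k(\lambda_j)$. Since $k^{1/2}\le k^{-1/2}\lambda_j$, this is the stated bound.

Finally, Weyl's law and Riemann--Roch give
\begin{equation}\label{weyl}
\lambda_j\sim4\pi\Big(\frac{n!\,j}{r^2V}\Big)^{1/n},\qquad N_k\sim rVk^n .
\end{equation}
Thus $\lambda_j/k^2\le C(j/N_k^2)^{1/n}$, which proves the last assertion.\qed

\section{Applications}

\subsection{The range of the linear law, and a Weyl law}

\begin{cor}
For $0\le j<N_k^2$ we have $|4\pi k^{n+1}\nu_{j,k}-\lambda_j|\le C\lambda_j^2/k$. Along a sequence $j=j_k$ with $\lambda_j>0$, the ratio $4\pi k^{n+1}\nu_{j,k}/\lambda_j$ tends to $1$ if and only if $j_k=o(k^n)$.
\end{cor}

\begin{proof}
By Theorem \ref{thmB}, the ratio is $(1+O(k^{-1}))(1-e^{-s})/s$ with $s=\lambda_j/4\pi k$. The positive eigenvalues are bounded below, which gives the inequality. By \eqref{weyl}, $s\to0$ if and only if $j_k=o(k^n)$.
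\end{proof}

\begin{cor}
If $k\Lambda_k\to\infty$ and $\Lambda_k/k\to0$, then
$$\#\{j:1-\theta_{j,k}\ge e^{-\Lambda_k}\}\sim\frac{r^2V}{n!}(k\Lambda_k)^n .$$
\end{cor}

\begin{proof}
We are counting the $j$ with $\hat\lambda_{j,k}\le4\pi k\Lambda_k$, and $\hat\lambda_{j,k}$ is monotone in $j$. Apply Theorem \ref{thmA} and \eqref{weyl} at the indices nearest to $(1\pm\delta)r^2V(k\Lambda_k)^n/n!$, which are $o(N_k^2)$. Then let $\delta\to0$.
\end{proof}

\subsection{The Berezin transform}
When $(E,h)$ is the trivial line bundle, $\cR\cG$ is the Berezin transform studied in \cite{IKPS}. For any $E$, its nonzero eigenvalues are the numbers $\tilde\gamma_{j,k}$.

\begin{cor}
Theorem \ref{thmA} holds with $-4\pi k\log\tilde\gamma_{j,k}$ in place of $\hat\lambda_{j,k}$.
\end{cor}

\begin{proof}
We have \eqref{tildegamma}, and $\tilde\gamma_{j,k}=(1+O(k^{-1}))\gamma_{j,k}$ because $\cR=1+O(k^{-1})$. These are the only two properties of $1-\theta_{j,k}$ used in the proof of Theorem \ref{thmA}.
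\end{proof}

\subsection{Balanced metrics}
A metric is balanced at level $k$ if $B_k=N_k/rV$. If $E$ is Mumford stable, then by Wang \cite{W} there are balanced metrics $h_k$ converging smoothly to a conformal multiple of the Hermitian--Einstein metric.

\begin{cor}
Let $E$ be simple, and let $h_k$ be balanced at level $k$, with $h_k\to h_\infty$ in $C^\infty$. Define $\nu_{j,k}$ using $h_k$. If $J_k=o(N_k^2)$, then uniformly for $1\le j\le J_k$,
$$-4\pi k\log\Big(1-\frac{N_k}{rV}\nu_{j,k}\Big)=(1+o(1))\,\lambda_j(h_\infty).$$
\end{cor}

\begin{proof}
Here $\bar\mu=rV/N_k$, so $\theta_{j,k}=\frac{N_k}{rV}\nu_{j,k}$. Identify $(E,h_k)$ with $(E,h_\infty)$ by isometries converging smoothly to the identity. The connections then differ by $o(1)$ in $C^0$. By min--max,
$$\lambda_j(h_k)^{1/2}=\lambda_j(h_\infty)^{1/2}+o(1)$$
uniformly in $j$. Parallel endomorphisms are holomorphic and $E$ is simple, so $\lambda_1(h_\infty)>0$. Hence $\lambda_j(h_k)/\lambda_j(h_\infty)\to1$ uniformly in $j\ge1$, and the constants in Theorem \ref{thmA} are uniform along the sequence.
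\end{proof}

\section{Explicit calculations for $\C P^1$}

Take $X=\C P^1$, $L=\mathcal O(1)$ with the Fubini--Study metric, and $E$ trivial. This is the model $Y_\pi$ of Section \ref{models}. Here $V=1$ and $B_k=N_k=k+1$, so $1-\theta_{j,k}=1-(k+1)\nu_{j,k}$ is an eigenvalue of $\cB$.

For $0\le i\le k$ and $i^2\le j<(i+1)^2$, we have $\lambda_j=4\pi i(i+1)$. The product \eqref{proj} telescopes to
$$1-\theta_{j,k}=\frac{k!\,(k+1)!}{(k-i)!\,(k+i+1)!}=\prod_{l=1}^i\frac{k+1-l}{k+1+l}.$$

For $i=1$ this gives $\nu_{1,k}=2/((k+1)(k+2))$. Hence
$$\frac{k\,\nu_{1,k}}{1-e^{-\lambda_1/4\pi k}}=1-\frac2k+O(k^{-2}),$$
so the relative error in Theorem \ref{thmB} cannot be improved.

For general $i\ge1$, the inequality $\operatorname{artanh}s\ge s+s^3/3$ gives
$$\frac{\hat\lambda_{j,k}}{\lambda_j}=\frac{8\pi k}{\lambda_j}\sum_{l=1}^i\operatorname{artanh}\frac l{k+1}\ \ge\ 1-\frac1{k+1}+\frac{k\,\lambda_j}{24\pi(k+1)^3}.$$
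Thus the term $\lambda_j/k^2$ in Theorem \ref{thmA} has the right order. If $j_k\ge\delta N_k^2$ for a fixed $\delta>0$, then
$$\liminf_{k\to\infty}\frac{\hat\lambda_{j_k,k}}{\lambda_{j_k}}\ge1+\frac\delta6 .$$
So the range $j=o(N_k^2)$ cannot be enlarged.

\end{document}
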